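\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\begin{center}
{\LARGE\bf $t_k$ moves on links and derivatives\\[4pt] of the Jones--Conway polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\bf Abstract:} Przytycki proved that suitable specializations of the Jones--Conway (Homflypt) polynomial change only by units under $t_k$ and $\bar t_{2l}$ moves. We refine his congruences by one order. In particular, the logarithmic derivatives of the polynomial at $(1,1)$, taken modulo the integers, are preserved by $t_3$ and $\bar t_4$ moves. This disproves his conjecture that these two moves reduce every link to a trivial link (Problem 1.59(4) in Kirby's list). The $3$-parallel of the Hopf link is a counterexample, and so is a closed $5$-braid. The new invariant takes every value in $(\Z[1/2]/\Z)^2$. We deduce that $t_k$ and $\bar t_{2l}$ moves trivialize all links only when $k\le2$ or $l=1$.
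\end{quotation}

\vspace{15pt}

{\bf Introduction.} The first part of this paper strengthens the polynomial obstructions of \cite{P} and derives two new invariants, one for $t_3,\bar t_4$ moves and one for $3$-moves. The second part reviews earlier work on the $t_3,\bar t_4$ conjecture, and bounds the first invariant in terms of the $3$-fold cyclic branched cover. The third part contains the counterexamples, the range of the invariant, and the questions that we cannot answer.

We begin with the definitions and the main results. Links are oriented and lie in $S^3$, and $T_n$ is the trivial link of $n$ components. As in \cite{P}, the Jones--Conway polynomial $P_L\in R=\Z[a^{\pm1},z^{\pm1}]$ is normalized by
$$P_{T_1}=1,\qquad aP_{L_+}+a^{-1}P_{L_-}=zP_{L_0}.$$

\begin{definition}
A $t_k$ move inserts $k$ right-handed half twists into two parallel strands with the same direction. A $\bar t_{2l}$ move inserts $2l$ of them into two strands with opposite directions. Two links are \emph{$t_k,\bar t_{2l}$ equivalent} if they are related by these moves, their inverses and isotopy.
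\end{definition}

Define $v_k$ and $u_l$ by
$$v_0=0,\quad v_1=1,\quad v_{k+1}=zv_k-v_{k-1},\qquad u_l=a\sum_{j=0}^{l-1}(-a^2)^j,$$
and put $\fm=(v_k,u_l)\subset R$. The main results of \cite{P} (Corollaries 1.2 and 1.8 there) express the fact that the moves preserve $P_L$ modulo $\fm$, up to an explicit unit. Let $\fa(L)$ be the ideal generated by $\fm$ and by the polynomials of all links obtained from $L$ by one orientation-preserving band surgery.

\begin{theorem}\label{A}
The ideal $\fa(L)$ is an invariant of $t_k,\bar t_{2l}$ equivalence. Up to an explicit unit, so is the class of $P_L$ modulo $\fm\,\fa(L)$.
\end{theorem}

Our main application concerns $t_3$ and $\bar t_4$. Let $M^{(s)}_L$ be the $s$-fold cyclic branched cover of $L$, and put $d(L)=\frac12\dim H_1(M_L^{(3)};\Z/2)$. Then $d(L)$ is an invariant of $t_3,\bar t_4$ equivalence, and $P_L(1,1)=\pm2^{d(L)}$. Conjecture 3.15 of \cite{P} states that every link is $t_3,\bar t_4$ equivalent to a trivial link. Equivalently, there is just one class for each value of $d$. Define
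$$\rho(L)=\left(\frac{\partial_aP_L(1,1)}{P_L(1,1)},\ \frac{\partial_zP_L(1,1)}{P_L(1,1)}\right)\in(\Z[1/2]/\Z)^2 .$$

\begin{theorem}\label{B}
\begin{enumerate}
\item[(a)] $\rho$ is an invariant of $t_3,\bar t_4$ equivalence. It is additive under connected sum and vanishes on trivial links.
\item[(b)] It does not vanish on the closure of $(\sigma_1\sigma_2\sigma_3\sigma_4)^{15}\sigma_1$, nor on the $3$-parallel of the Hopf link. Hence the $t_3,\bar t_4$ conjecture is false.
\item[(c)] Every element of $(\Z[1/2]/\Z)^2$ is the value of $\rho$ on some knot.
\item[(d)] Let $d\ge2$. On links with $d(L)=d$, the largest order of $\rho(L)$ is exactly $2^{d-2}$. The number of values of $\rho$ on these links lies between $c\,4^d$ and $4^{d-2}$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

This decides the one difficult case that remained of the following statement.

\begin{theorem}\label{C}
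Let $k,l\ge1$. Every link is $t_k,\bar t_{2l}$ equivalent to a trivial link if and only if $k\le2$ or $l=1$.
\end{theorem}

\section{Twist moves and first derivatives of the Jones--Conway and Jones polynomials.}

We use the twist formulas of \cite[Theorems 1.1 and 1.7]{P}, which follow from the skein relation by induction:
\begin{align}
a^kP_{t_k(L)}&=a\,v_kP_{t_1(L)}-v_{k-1}P_L,\label{tk}\\
P_{\bar t_{2l}(L)}&=(-a^2)^lP_L+z\,u_lP_{L_\infty}.\label{tbar}
\end{align}
Here $L_\infty$ is obtained by reconnecting the two oppositely directed strands. Both $t_1(L)$ and $L_\infty$ come from $L$ by an orientation-preserving band surgery. The precise form of Theorem \ref{A} is as follows.

\begin{theorem}\label{ideal}
Let $k\ge2$ and $l\ge1$. Suppose that $L'$ is obtained from $L$ by $t_k^{\pm1}$ moves and $\bar t_{2l}^{\pm1}$ moves, whose numbers counted with signs are $m$ and $n$. Then $\fa(L')=\fa(L)$, and
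$$P_{L'}\equiv(-a^{-k}v_{k-1})^m(-a^2)^{ln}P_L\pmod{\fm\,\fa(L)}.$$
If only one type of move is used, the other generator of $\fm$ may be omitted.
\end{theorem}

\begin{proof}
By induction, $v_{k-1}^2=1+v_kv_{k-2}$. So $v_{k-1}$ is invertible modulo $\fm^2$, and hence modulo $\fm\,\fa(L)$, since $\fm\subset\fa(L)$.

It suffices to treat one move, made in a ball $B$. Both $L$ and $L'$ meet $B$ in a trivial two-string tangle. Thus, for either link, $B$ is a regular neighbourhood of an arc joining the two strings. By general position, any band attached to that link can be pushed off $B$ by an isotopy which preserves the link setwise. Therefore each band surgery on one of the two links differs by the same move from a band surgery on the other.

By \eqref{tk} and \eqref{tbar}, the polynomials of these two surgered links agree modulo $\fm$ up to a unit. This gives $\fa(L')=\fa(L)$. The congruence now follows from the same formulas, because $v_kP_{t_1(L)}$ and $u_lP_{L_\infty}$ lie in $\fm\,\fa(L)$.
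\end{proof}

The theorem says more than the congruence modulo $\fm$ only when $\fa(L)\ne R$. For $t_3$ and $\bar t_4$ this is forced by the homology of the $3$-fold cover. We need two evaluations of Lickorish and Millett \cite{L-M}, the first of which is also due to H.~Murakami \cite{Mur}. With $V_L$ the Jones polynomial, they are
\begin{align}
P_L(1,1)&=\pm2^{d(L)},\label{LM3}\\
V_L(e^{\pi i/3})&=(\text{a root of unity})\cdot\sqrt3^{\,\dim H_1(M_L^{(2)};\Z/3)}.\label{LM2}
\end{align}

\begin{lemma}\label{ratio}
If $K$ is $t_1(L)$ or $L_\infty$, then $2P_K(1,1)/P_L(1,1)$ is an integer.
\end{lemma}

\begin{proof}
The links $K$ and $L$ belong to a skein triple, whose third member is $t_2(L)$ or $\bar t_2(L)$. At $(1,1)$ the skein relation says that three numbers of the form $\pm2^j$ have sum zero. Their absolute values must be $N,N,2N$ in some order.
\end{proof}

Write $r_a(L)$ and $r_z(L)$ for the rational numbers $\partial_aP_L/P_L$ and $\partial_zP_L/P_L$ at $(1,1)$. By \eqref{LM3} they lie in $\Z[1/2]$. Their invariance modulo $\Z$ can be read off from Theorem \ref{ideal}, but the direct computation is just as short.

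\begin{theorem}\label{rho}
The moves $t_3$ and $\bar t_4$ preserve $d(L)$, and they change $r_a(L)$ and $r_z(L)$ by integers.
\end{theorem}

\begin{proof}
Formulas \eqref{tk} and \eqref{tbar} become
$$a^3P_{t_3(L)}=a(z^2-1)P_{t_1(L)}-zP_L,\qquad P_{\bar t_4(L)}=a^4P_L+z(a-a^3)P_{L_\infty}.$$
At $(1,1)$ we get $P_{t_3(L)}=-P_L$ and $P_{\bar t_4(L)}=P_L$, so $d$ is preserved. Differentiating at $(1,1)$ gives
\begin{align*}
r_a(t_3(L))&=r_a(L)-3,& r_z(t_3(L))&=r_z(L)+1-2P_{t_1(L)}/P_L,\\
r_a(\bar t_4(L))&=r_a(L)+4-2P_{L_\infty}/P_L,& r_z(\bar t_4(L))&=r_z(L).
\end{align*}
Now apply Lemma \ref{ratio}.
\end{proof}

\begin{corollary}
Theorem \ref{B}(a) holds.
\end{corollary}

\begin{proof}
The polynomial $P$ is multiplicative under connected sum. Also $P_{T_n}=((a+a^{-1})/z)^{n-1}$, which gives $r_a=0$ and $r_z=1-n$.
\end{proof}

The same idea works for the $3$-move, which inserts three half twists without regard to orientation. Put
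$$\mu(L)=\frac1{\sqrt3}\,\frac{d}{d\theta}\log\bigl|V_L(e^{i\theta})\bigr|^2\Big|_{\theta=\pi/3}.$$
Up to a monomial factor, $V_L(t)$ is the Kauffman bracket of a diagram of $L$ \cite{Ka}. So $\mu$ does not depend on the orientation.

\begin{theorem}\label{mu}
A $3$-move preserves $|V_L(e^{\pi i/3})|$ and changes $\mu(L)$ by an integer. Moreover $\mu(T_n)=-(n-1)/3$.
\end{theorem}

\begin{proof}
Let $L_j$ be obtained from $L=L_0$ by inserting $j$ half twists. Let $A$ be the bracket variable, with $t=A^{-4}=e^{i\theta}$. The bracket relation gives
$$\langle L_j\rangle=A^j\langle L_0\rangle\,w_j,\qquad w_j=1+x(y^j-1),$$
where $y=-t$ and $x=\langle L_\infty\rangle/\bigl((-A^2-A^{-2})\langle L_0\rangle\bigr)$. By \eqref{LM2}, $x$ is smooth near $\theta=\pi/3$.

At that point $y=e^{4\pi i/3}$, so $w_3=1$ and $dw_3/d\theta=3ix$. Also $|w_1|^2-|w_2|^2=2\sqrt3\,\operatorname{Im}x$. Hence
$$\mu(L_3)-\mu(L_0)=-2\sqrt3\,\operatorname{Im}x=|w_2|^2-|w_1|^2.$$
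By \eqref{LM2}, $w_j$ is a root of unity times $\sqrt3^{\,e_j}$, with $e_j\in\Z$ and $e_0=0$. Since $w_0+yw_1+y^2w_2=0$, the least $3$-adic valuation among the three terms occurs at least twice. So either $e_1,e_2\ge0$ or $e_1=e_2$. In both cases $3^{e_2}-3^{e_1}$ is an integer.

The last assertion follows from $|V_{T_n}(e^{i\theta})|^2=(2+2\cos\theta)^{n-1}$.
\end{proof}

\section{Historical background (cyclic branched covers).}

Przytycki \cite{P} observed that \eqref{LM3} is immediate for links which $t_3$ and $\bar t_4$ moves reduce to a trivial link. This led him to the conjecture, later recorded as Problem 1.59(4) in \cite{Kir}. He checked it for closed $3$-braids, and Chen checked it for closed $4$-braids (see \cite{Chen} and the footnote to Conjecture 3.15 in \cite{P}). Tucker \cite{Tuc} showed that it holds for links of braid index at most five, with one possible exception. Przytycki and Tsukamoto \cite{P-Ts} proposed to approach it through Assion's finite quotients of braid groups. They conjectured that the tangle $(\sigma_1\sigma_2\sigma_3\sigma_4)^{15}$ is $t_3,\bar t_4$ equivalent to the trivial $5$-braid. That proposal suggested our first example.

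The neighbouring conjectures of \cite{P} for links have already been refuted. D\k abkowski and Przytycki used Burnside groups to disprove the Montesinos--Nakanishi $3$-move conjecture \cite{D-P-1} and Kawauchi's $4$-move conjecture \cite{D-P-2}. Liu \cite{Liu} found coloring obstructions to $t_3,\bar t_6$ equivalence. None of these settles the case of $t_3,\bar t_4$. Recent applications of the congruences modulo $\fm$ include \cite{ABFR} and \cite{Ue}.

Derivatives of link polynomials at roots of unity have appeared in other contexts. Mullins \cite{Mul} related $V_L'(-1)/V_L(-1)$ to the Casson--Walker invariant of $M_L^{(2)}$. Miyazawa \cite{Mi} used a derivative of the Jones polynomial to study knots of unknotting number one. We know of no earlier use of such derivatives as invariants of $t_3,\bar t_4$ equivalence or of $3$-moves.

The next result explains why $\rho$ is hard to notice on small links.

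\begin{theorem}\label{bound}
If $d(L)\le2$ then $\rho(L)=0$. If $d(L)=d\ge2$ then $2^{d-2}\rho(L)=0$.
\end{theorem}

\begin{proof}
Let $L$ have $n$ components. Then $P_L=(az)^{n-1}Q(a^2,z^2)$ for an integral Laurent polynomial $Q(s,w)$. At $(1,1)$,
$$r_a\equiv2Q_s/Q,\qquad r_z\equiv2Q_w/Q\pmod\Z,$$
and $Q(1,1)=\pm2^d$. This settles $d\le1$. For $d\ge2$ we must show that $Q_s(1,1)$ and $Q_w(1,1)$ are even.

Let $S$ be the Seifert matrix of a connected Seifert surface. Setting $a=i$ gives the Alexander polynomial, so $Q(-1,2-t-t^{-1})$ equals $\det(tS-S^T)$ up to sign and powers of $t$ and $1-t$. The matrix $tS-S^T$ presents $H_1(M_L^{(3)};\Z)$ over $\Z[t]/(t^2+t+1)$. Hence it has corank $d$ modulo the maximal ideal $\mathfrak n=(2,t^2+t+1)$, whose residue field has four elements. It follows that
$$\det(tS-S^T)\in\mathfrak n^d\subset\mathfrak n^2.$$

First put $t=e^{\pi i/3}$. Then $w=1$, the number $1-t$ is a unit, and $t^2+t+1=2t$. So $Q(-1,1)\equiv0\pmod4$. Since $Q(1,1)-Q(-1,1)\equiv2Q_s(1,1)\pmod4$, the number $Q_s(1,1)$ is even.

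Next reduce modulo $2$. Then $Q(1,w)=Q(-1,w)$ and $w-1=t^{-1}(t^2+t+1)$. So $Q(1,w)$ vanishes to order at least two at $w=1$ modulo $2$, and $Q_w(1,1)$ is even.
\end{proof}

\section{Applications and speculations.}

Put $A=ia$, $z=-i(q-q^{-1})$, $\delta=(a+a^{-1})/z$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. For a braid $\beta\in B_n$ with exponent sum $e$, the formula of Ocneanu and Jones \cite{Jo} reads
\begin{equation}\label{OJ}
\delta P_{\hat\beta}=A^{-e}\sum_{\lambda\vdash n}W_\lambda\,\chi_\lambda(\beta),\qquad
W_\lambda=\prod_{x\in\lambda}\frac{Aq^{c(x)}-A^{-1}q^{-c(x)}}{q^{h(x)}-q^{-h(x)}}.
\end{equation}
Here $c(x)$ and $h(x)$ are the content and hook length of a box. The $\chi_\lambda$ are the irreducible characters of the Hecke algebra with relation $(\sigma_i-q)(\sigma_i+q^{-1})=0$. In the representation $\lambda$ the full twist acts by the scalar $q^{2c(\lambda)}$, where $c(\lambda)=\sum_xc(x)$.

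\begin{example}\label{five}
Let $\beta=(\sigma_1\sigma_2\sigma_3\sigma_4)^{15}\sigma_1\in B_5$. We claim that
\begin{equation}\label{poly}
P_{\hat\beta}(a,1)=a^{-61}(2a^4+3+3a^{-4}).
\end{equation}
Take $q=e^{\pi i/6}$. Then $z=1$, $[2]=[4]=\sqrt3$, $[3]=2$ and $[5]=1$, so no denominator in \eqref{OJ} vanishes. The braid $(\sigma_1\sigma_2\sigma_3\sigma_4)^{15}$ is the cube of the full twist, and it acts by $(-1)^{c(\lambda)}$. Among the partitions of $5$, only $\lambda=(4,1)$ and $\lambda'=(2,1,1,1)$ have odd content sum. The closure of $\sigma_1\in B_5$ is $T_4$, so
$$\delta P_{\hat\beta}=A^{-61}\bigl(A\delta^4-2W_\lambda\chi_\lambda(\sigma_1)-2W_{\lambda'}\chi_{\lambda'}(\sigma_1)\bigr).$$
The characters are $\chi_\lambda(\sigma_1)=3q-q^{-1}=\sqrt3+2i$ and $\chi_{\lambda'}(\sigma_1)=q-3q^{-1}=-\sqrt3+2i$. With $b=a-a^{-1}$, the weights are
$$W_\lambda,\ W_{\lambda'}=\frac{\delta\,(a^2+1+a^{-2})}{2\sqrt3}\cdot\frac{\pm ib\delta-\sqrt3\,b^2}{2},$$
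the upper sign belonging to $\lambda$. Therefore
$$W_\lambda\chi_\lambda(\sigma_1)+W_{\lambda'}\chi_{\lambda'}(\sigma_1)=\tfrac i2\,\delta\,(a^3-a^{-3})(3a^{-1}-a),$$
and
$$P_{\hat\beta}(a,1)=a^{-61}\bigl(a(a+a^{-1})^3-(a^3-a^{-3})(3a^{-1}-a)\bigr).$$
Expanding gives \eqref{poly}. Thus $P_{\hat\beta}(1,1)=8$ and $r_a(\hat\beta)=-61-\frac12$, so $\rho(\hat\beta)\ne0$.
\end{example}

\begin{corollary}
\begin{enumerate}
\item[(a)] The link $\hat\beta$ is not $t_3,\bar t_4$ equivalent to a trivial link. Neither is the knot obtained by closing $\beta\sigma_2^3\sigma_3^3\sigma_4^3$.
\item[(b)] The tangle $(\sigma_1\sigma_2\sigma_3\sigma_4)^{15}$ is not $t_3,\bar t_4$ equivalent to the trivial $5$-braid. So the conjecture of \cite{P-Ts} is false as well.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{rho}. If (b) failed, $\hat\beta$ would be equivalent to $T_4$.
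\end{proof}

By Chen's result, five is the least possible braid index of a counterexample. The link $\hat\beta$ should account for the exception left in \cite{Tuc}, but we have not compared the two directly.

\begin{example}\label{chen}
Let $L$ be the closure of $(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$. Put $A=q^2$ and $t=q^{-2}$ in \eqref{OJ}. Only the partitions $(5)$, $(4,1)$ and $(3,2)$ contribute. Their weights are $[6],[4],[2]$, their dimensions are $1,4,5$, and their content sums are $10,5,2$. Hence
$$V_L(t)=t^{18}(1+t^2+t^4+4t^{11}+4t^{13}+5t^{18}).$$
At $t=e^{\pi i/3}$ we have $V_L=9$ and $\operatorname{Im}(tV_L')=3\sqrt3$, so $\mu(L)=-2/3$. The only trivial link with $|V(e^{\pi i/3})|=9$ is $T_5$, and $\mu(T_5)=-4/3$. By Theorem \ref{mu}, $3$-moves do not reduce $L$ to a trivial link. This conclusion is the theorem of \cite{D-P-1}. The new point is that the Jones polynomial suffices to prove it.
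\end{example}

To find the range of $\rho$ we use parallels of the Hopf link, whose polynomials were studied by Morton and Hadji \cite{M-H}. It is convenient to compute with the $sl_3$ invariant $F$ of framed colored links \cite{Tur,R-T}. We recall the standard rules that we need.

Let $q=e^{i\varphi}$, and let $X$ be the vector representation. If all components are colored by $X$ and the writhe is $w$, then
\begin{equation}\label{sl3}
F(L)=q^{8w/3}\,[3]\,P_L(-iq^3,2\sin\varphi).
\end{equation}
Taking parallels corresponds to the tensor product of colors, reversing a strand corresponds to the dual, and $F$ is additive in each color. Label an irreducible representation $V$ by its highest weight plus half the sum of the positive roots, written as $x=(x_1,x_2,x_3)$ with $\sum x_j=0$. An unknot colored by $V$ with framing $j$ has value $\theta_V^js_V$, where
$$s_V=\frac{[x_1-x_2][x_2-x_3][x_1-x_3]}{[2]},\qquad\theta_V=q^{x_1^2+x_2^2+x_3^2-2}.$$
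A $0$-framed meridian colored by $W$, with linking number $+1$, acts on a strand colored by $V$ as the character of $W$ at $(q^{2x_1},q^{2x_2},q^{2x_3})$. In particular, a positive or negative ring colored by $X$ acts as $e_V=\sum q^{2x_j}$ or as its complex conjugate $\bar e_V$.

From now on functions are evaluated at $\varphi=\pi/6$, and a prime denotes $d/d\varphi$. Let $\omega=e^{2\pi i/3}$. Let $\Z_{(2)}$ be the ring of rationals with odd denominator, and put $\Lambda=\Z_{(2)}+\Z_{(2)}\sqrt{-3}$.

\begin{lemma}\label{read}
We have $|F(L)|=2^{d(L)+1}$ and
$$\frac{F'(L)}{\sqrt3\,F(L)}\equiv r_z(L)+\sqrt{-3}\;r_a(L)\pmod\Lambda .$$
\end{lemma}

\begin{proof}
At $\varphi=\pi/6$ the point $(-iq^3,2\sin\varphi)$ is $(1,1)$, and its velocity is $(3i,\sqrt3)$. Also $[3]=2$ and $[3]'=-2\sqrt3$. So \eqref{sl3} gives $F'/F=\frac83wi-\sqrt3+3ir_a+\sqrt3\,r_z$.
\end{proof}

Since $\Z[1/2]/\Z\cong\Q/\Z_{(2)}$, this class modulo $\Lambda$ carries exactly the same information as $\rho(L)$. The following values come directly from the formulas above. Representations are named by their dimensions.
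$$
\begin{array}{c|c|c|c|c|l}
V&x&s_V&\theta_V&e_V&\text{derivatives}\\ \hline
\mathbf 1&(1,0,-1)&1&1&2&s'=0,\quad e'/e=-\sqrt3\\
\mathbf 8&(2,0,-2)&3&q^6&0&\\
\mathbf{10}&(3,-1,-2)&1&q^{12}=1&2\omega^2&s'=-8\sqrt3,\quad e'/e=2\sqrt3-i\\
\overline{\mathbf{10}}&(2,1,-3)&1&q^{12}=1&2\omega&s'=-8\sqrt3,\quad e'/e=2\sqrt3+i\\
\mathbf{27}&(3,0,-3)&0&q^{16}=\omega&-1&s'=-16\sqrt3
\end{array}
$$

\begin{example}\label{hopf}
Replace each component of the positive Hopf link by three untwisted, coherently oriented parallel copies. The resulting link $H$ has a diagram with $18$ crossings. Since $X^{\otimes3}=\mathbf{10}+2\cdot\mathbf8+\mathbf1$,
$$F(H)=s_{\mathbf{10}}e_{\mathbf{10}}^3+2s_{\mathbf8}e_{\mathbf8}^3+e_{\mathbf1}^3=16.$$
The middle term vanishes to third order, so
$$F'/F=\tfrac12\bigl(-8\sqrt3+3(2\sqrt3-i)\bigr)+\tfrac12(-3\sqrt3)=\tfrac12(-5\sqrt3-3i).$$
By Lemma \ref{read}, $d(H)=3$ and $\rho(H)=(\frac12,\frac12)$. Together with Example \ref{five}, this proves Theorem \ref{B}(b).
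\end{example}

\begin{proof}[Proof of Theorem \ref{B}(c) and (d)]
Take four parallel copies of an unknot with framing $j$, and reverse two of them. Encircle this bundle by $k_1$ positive and $k_2$ negative rings, where $k_1\equiv k_2\pmod3$. Such a pair exists for every $k=k_1+k_2\ge2$. Call the link $C_{j,k}$. We have
$$X^{\otimes2}\otimes(X^*)^{\otimes2}=2\cdot\mathbf1+4\cdot\mathbf8+\mathbf{10}+\overline{\mathbf{10}}+\mathbf{27}.$$
Writing $n_V$ for these multiplicities, we get
$$F(C_{j,k})=\sum_Vn_V\,\theta_V^j\,s_V\,e_V^{k_1}\bar e_V^{k_2}.$$
The term of $\mathbf8$ vanishes to order at least two. From the table, $F=2^{k+2}$ and
$$F'=2^k\bigl(2\sqrt3\,k-16\sqrt3+24ij\bigr)-16\sqrt3\,(-1)^k\omega^j.$$
So $d(C_{j,k})=k+1$, and by Lemma \ref{read},
\begin{equation}\label{family}
r_z+\sqrt{-3}\;r_a\equiv\frac k2-(-1)^k2^{2-k}\omega^j\pmod\Lambda .
\end{equation}

For $j=1$ this gives $r_a\equiv\pm2^{1-k}$, which has order $2^{d-2}$. With Theorem \ref{bound}, we obtain the assertion about orders in (d), and also the upper bound $4^{d-2}$.

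For $j=0$ and $k\ge4$, formula \eqref{family} gives $r_a\equiv0$, while $r_z$ has order $2^{k-2}$. The image of $\rho$ is a submonoid of a torsion group, so it is a subgroup. It contains $0\times\Z[1/2]/\Z$, and by the case $j=1$ it projects onto the first factor. Hence $\rho$ is onto. A $t_3$ move between two different components joins them, so every equivalence class contains a knot. This proves (c).

It remains to prove the lower bound in (d). It suffices to do so for large $d$. Let $k\ge10$, and choose $k_1\ge4$. In $C_{0,k}$, regard four of the positive rings as a second bundle. Encircle it by $m_1$ positive and $m_2$ negative new rings, where $m_1$ and $m_2$ are multiples of $18$. For the resulting link,
$$F=\sum_Vn_V\,s_V\,e_V^{k_1-4}\bar e_V^{k_2}\,y_V,\qquad
y_V=\sum_We_W^{m_1}\bar e_W^{m_2}\operatorname{ch}_W(q^{2x_1},q^{2x_2},q^{2x_3}).$$
Here $x$ is the label of $V$, and $W$ runs through the irreducible summands of $X^{\otimes4}$, with multiplicity. Each $y_V$ lies in $\Z[q^{\pm1}]$.

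For the highest weights $(4),(3,1),(2,2),(2,1,1)$, the values of $q^{8/3}e_W$ are
$$\xi=2-\sqrt{-3},\qquad q^{-2},\qquad-1,\qquad q^2.$$
The last three are sixth roots of unity, and $q^{48}=1$. Put $\eta=\xi^{m_1}\bar\xi^{m_2}$. Then at $\varphi=\pi/6$,
$$y_V=e_V^4+(\eta-1)\,h_4(q^{2x_1},q^{2x_2},q^{2x_3}),$$
where $h_4$ is the complete symmetric polynomial of degree four. For $V=\mathbf1,\mathbf{10},\overline{\mathbf{10}}$, the three arguments are a multiple of $(q^2,1,q^{-2})$ in some order, and $h_4(q^2,1,q^{-2})=[5][6]/[2]=0$. For $V=\mathbf{27}$ we get $h_4(-1,1,-1)=3$. So again $F=2^{k+2}$ and $d=k+1$.

Let $\mathcal O=\Z_{(2)}[e^{\pi i/6}]$. For $V\ne\mathbf{27}$ the numbers $e_V$ and $\bar e_V$ lie in $2\mathcal O$, so these terms contribute to $F'$ an element of $2^{k-5}\mathcal O$. Hence
$$F'\equiv-16\sqrt3\,(-1)^k(3\eta-2)\pmod{2^{k-5}\mathcal O}.$$
By Lemma \ref{read}, if two of these links with the same $k$ have the same $\rho$, then their values of $\eta$ are congruent modulo $2^{k-9}$.

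Finally, $\xi^2=1-4\sqrt{-3}$. Let $\ell$ and $\bar\ell$ be the $2$-adic logarithms of $\xi^{18}$ and $\bar\xi^{18}$ in $\Q_2(\omega)$. Their sum is nonzero because $\xi\bar\xi=7$. Their difference is nonzero because $\xi/\bar\xi$ is not a root of unity. Conjugation fixes the sum and negates the difference, so $\ell$ and $\bar\ell$ are independent over $\Q_2$. The numbers $\eta$ are therefore dense in an open subgroup of the units of the integer ring of $\Q_2(\omega)$. Thus they occupy at least $c'4^N$ residue classes modulo $2^N$, for some $c'>0$ independent of $N$. Taking $N=k-9$ completes the proof.
\end{proof}

In particular, the conjecture cannot be repaired by allowing finitely many exceptional summands.

\begin{corollary}
The monoid of $t_3,\bar t_4$ equivalence classes of knots, under connected sum, is not finitely generated.
\end{corollary}

\begin{proof}
It maps onto $(\Z[1/2]/\Z)^2$, which is not finitely generated.
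\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Any crossing change is a $t_2^{\pm1}$ move, and also a $\bar t_2^{\pm1}$ move. This gives sufficiency. Now let $k\ge3$ and $l\ge2$.

The case $(k,l)=(3,2)$ is Theorem \ref{B}(b). It implies the case $(3,6)$, because a $\bar t_{12}$ move consists of three $\bar t_4$ moves. The case $(3,3)$ follows from Example \ref{chen}, because a $\bar t_6$ move consists of two $3$-moves.

If $k=4$ and $l$ is even, or if $(k,l)=(6,3)$, the moves preserve the number of components and the linking numbers modulo $2$ or $3$, respectively. So the Hopf link cannot be trivialized.

In the remaining cases the original obstruction of \cite{P} suffices. Take $z=2\cos(\pi/k)$ and $a^2=-e^{2\pi i/l}$. By \eqref{tk} and \eqref{tbar}, the moves preserve $|P_L(a,z)|$. Its values on the figure eight knot and on $T_{n+1}$ are
$$p=|z^2-1+2\cos(2\pi/l)|\qquad\text{and}\qquad D^n,\quad D=2\sin(\pi/l)/z.$$
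If $k=4$ and $l$ is odd, the moves preserve the number of components, and $p\ne1$. In all other cases $p$ and $D$ lie strictly on opposite sides of $1$:
\begin{itemize}
\item $p<1<D$ for $(3,4)$, $(3,5)$, $(5,3)$, and for $k\ge5$, $l=2$;
\item $D<1<p$ for $k=3$, $l\ge7$, for $k\ge7$, $l=3$, and for $k\ge5$, $l\ge4$.
\end{itemize}
So $p\ne D^n$ for all $n\ge0$, and the figure eight knot cannot be trivialized.
\end{proof}

We end with the limits of the method. We have not classified links up to $t_3,\bar t_4$ equivalence, and by Theorem \ref{bound} our invariant gives no information when $d\le2$.

\begin{problem}
Is the pair $(d,\rho)$ a complete invariant of $t_3,\bar t_4$ equivalence? In particular, is every link with $d(L)=0$ equivalent to the trivial knot?
\end{problem}

The second question resembles Nakanishi's conjecture that $4$-moves unknot every knot. That conjecture remains open; see \cite{Ask,Ue} for recent work. Theorem \ref{ideal} does not help with it. The relevant value $P_K(1,\sqrt2)$ of a knot is $\pm1$, so the logarithmic derivatives at that point have no denominators.

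\end{document}
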